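\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\E{\mathbf E}\def\P{\mathbf P}\def\Q{\mathbf Q}
\def\tE{\widetilde{\mathbf E}}\def\tP{\widetilde{\mathbf P}}
\def\F{\mathcal F}\def\ep{\varepsilon}
\def\slim{\operatorname{lim}^*}

\title{The $\lambda$-invariant measures of subcritical branching processes\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\lambda$-invariant measures of a subcritical branching process in an i.i.d.\ random environment, killed at extinction. They are given by a randomized form of the formula found by Maillard for a constant environment. All quasi-stationary distributions are obtained without further moment assumptions. For each possible eigenvalue there is either exactly one, or a simplex whose extreme points form a circle. There is exactly one whenever the logarithm of the offspring mean is non-arithmetic. For $\lambda\ge1$ we assume a negative moment of the one-step survival probability, and we show that its order is sharp for $\lambda>1$.

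As an application we answer a question of Bansaye. The Yaglom limit does not depend on the initial population size in the non-arithmetic case, but it can depend on it in the arithmetic case.
\end{abstract}

\section{Results}

Let $f$ be the generating function of a random probability measure on $\N=\{0,1,\dots\}$, and let the \emph{environment} $f_1,f_2,\dots$ consist of independent copies of $f$. Let $Z=(Z_n)_{n\ge0}$ be the branching process in which, given the environment, the individuals of generation $n-1$ reproduce independently according to $f_n$. Put $m=f'(1)$ and $m_n=f_n'(1)$. We assume throughout that $0<m<\infty$ almost surely and that $Z$ is subcritical: $\E\log m$ exists and lies in $[-\infty,0)$.

Averaged over the environment, $Z$ is a Markov chain. We write $\P_k$ for its law started from $k$, and $P$ for its transition matrix restricted to $\N^*=\{1,2,\dots\}$. For $\lambda>0$, a measure $\nu:\N^*\to[0,\infty)$ is \emph{$\lambda$-invariant} if $\nu P=\lambda\nu$. Its generating function $G(z)=\sum_j\nu(j)z^j$ is then finite on $[0,1)$ (Lemma~\ref{lem:sub}) and satisfies
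\[
\E\big[G(f(z))-G(f(0))\big]=\lambda G(z).
\]

For deterministic $f$, Maillard \cite{Maillard} solved this equation. There is no non-zero solution for $\lambda<m$. For $\lambda=m$ the solutions are the multiples of the generating function $H$ of the Yaglom limit. For $\lambda=m^\alpha$, $\alpha<1$, they are
\begin{equation}\label{eq:maillard}
G(z)=\int_0^\infty\big(e^{(H(z)-1)x}-e^{-x}\big)x^{-\alpha}\,\Lambda(dx),
\end{equation}
where $\Lambda$ is invariant under $x\mapsto mx$.

To treat random $f$, set
\[
\psi(s)=\E[m^s],\qquad \gamma=\min_{0\le s\le1}\psi(s)=\psi(\alpha_*),\quad\alpha_*\in[0,1].
\]
The function $\psi$ is strictly decreasing on the part of $(-\infty,\alpha_*]$ where it is finite. The strongly and intermediately subcritical processes have $\alpha_*=1$, and the weakly subcritical ones have $0<\alpha_*<1$. Let $M$ be the closed subgroup of the multiplicative group $(0,\infty)$ generated by the support of $m$. Either $M=\theta^\Z$ for some $\theta<1$ (the \emph{arithmetic} case), or $M=(0,\infty)$.

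Call $\alpha\le\alpha_*$ \emph{admissible} if $\alpha>0$, or if
\begin{equation}\label{eq:adm}
\E\big[(1-f(0))^{\beta_0}\big]<\infty\quad\text{for some }\beta_0<\alpha.
\end{equation}
For a measure $\Lambda$ on $(0,\infty)$, let $\Lambda_c$ be its image under $x\mapsto cx$. For a group $\Gamma\subset(0,\infty)$, we call $\Lambda$ \emph{$\Gamma$-invariant} if it is locally finite and $\Lambda_c=\Lambda$ for all $c\in\Gamma$.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item If $\lambda<\gamma$, the only $\lambda$-invariant measure is zero.
\item If $\alpha_*=1$, the $\gamma$-invariant measures are the multiples of a single probability measure.
\item Let $\alpha<1$ be admissible and $\lambda=\psi(\alpha)$. There exist a closed group $\Gamma$ with $M\subset\Gamma\subset(0,\infty)$, a random number $\zeta>0$, and a random generating function $H$ of a non-zero sub-probability measure on $\N^*$, with the following property. Writing $\E^*$ for the expectation over $(H,\zeta)$, the formula
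\begin{equation}\label{eq:main}
G(z)=\E^*\int_0^\infty\big(e^{(H(z)-1)x}-e^{-x}\big)x^{-\alpha}\,\Lambda_\zeta(dx),\qquad 0\le z<1,
\end{equation}
is a bijection from the $\Gamma$-invariant measures $\Lambda$ onto the $\lambda$-invariant measures $\nu$.
\end{enumerate}
\end{theorem}

In the non-arithmetic case $\Lambda$ must be a multiple of $dx/x$, so $\nu$ is unique up to a factor.

\begin{remark}
The range $\lambda<1$ is covered without any hypothesis. Every $\lambda>0$ is covered as soon as $1-f(0)$ has all negative moments, for instance when $f$ takes finitely many values. In particular, Theorem~\ref{th:main} and part 3 of Theorem~\ref{th:explicit} below contain the main theorem of \cite{Maillard}. Without \eqref{eq:adm}, part 3 of Theorem~\ref{th:main} is false (Section~\ref{sec:moment}).
\end{remark}

\paragraph{Quasi-stationary distributions.}
By a quasi-stationary distribution (QSD) with eigenvalue $\lambda$ we mean a $\lambda$-invariant measure of total mass one.

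\begin{theorem}\label{th:qsd}
A QSD with eigenvalue $\lambda$ exists if and only if $\gamma\le\lambda<1$. It is unique if $M=(0,\infty)$, and also if $\lambda=\gamma$ and $\alpha_*=1$. Whenever it is not unique, the QSD with eigenvalue $\lambda$ are the mixtures, with unique mixing law, of a family indexed by the circle $(0,\infty)/\Gamma$.
\end{theorem}

\paragraph{Explicit formulae.}
Define
\[
\varphi_n(u)=1-f_n(1-u),\qquad U_n=\varphi_n\circ\dots\circ\varphi_1,\qquad S_n=\log(m_1\cdots m_n).
\]
The functions $e^{-S_n}U_n$ decrease to a limit $\Phi$ on $[0,1]$. Given $\alpha$, let $\tP$ be the law under which the $f_n$ are i.i.d., each with density $m^\alpha/\psi(\alpha)$ with respect to its original law.

\begin{theorem}\label{th:explicit}
Let $\alpha<1$ be admissible. One can take $\Gamma=M$ in each of the following cases.
\begin{enumerate}
\item $\Phi(1)>0$ $\tP$-a.s.\ and $\tE[\Phi(1)^\alpha]<\infty$. In this case the $\psi(\alpha)$-invariant measures are given bijectively by
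\begin{equation}\label{eq:explicit}
G(z)=\tE\int_0^\infty\big(e^{-x\Phi(1-z)}-e^{-x\Phi(1)}\big)x^{-\alpha}\,\Lambda(dx),\qquad\Lambda\ M\text{-invariant}.
\end{equation}
The hypothesis holds if $\alpha\ge0$, $\E[m^\alpha\log m]<0$ and $\E_1[m_1^{\alpha-1}Z_1\log^+Z_1]<\infty$.
\item The number of children of an individual is bounded by a constant.
\item $f$ is deterministic. In this case \eqref{eq:main} is \eqref{eq:maillard}.
\end{enumerate}
\end{theorem}

In general $\Gamma$ can be larger than $M$ (Section~\ref{sec:group}).

\paragraph{Yaglom limits.}
Under standard moment assumptions, $\P_k(Z_n\in\cdot\mid Z_n>0)$ converges for each $k$ to a probability measure \cite{GKV,Bansaye}. Bansaye \cite[Section~3.4]{Bansaye} showed that the limit does not depend on $k$ in the strongly and intermediately subcritical cases. For the weakly subcritical case he asked whether it depends on $k$, and whether the QSD with eigenvalue $\gamma$ is unique. The first question is still listed as open in \cite{LZZ}.

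\begin{theorem}\label{th:yaglom}
\begin{enumerate}
\item Suppose that $M=(0,\infty)$ or $\alpha_*=1$. If $\P_k(Z_n\in\cdot\mid Z_n>0)$ converges to a probability measure, then this measure is the unique QSD with eigenvalue $\gamma$. In particular, it does not depend on $k$.
\item Let $f(z)$ equal $(1+z)/2$, $z$, $z^2$ with respective probabilities $9/25$, $12/25$, $4/25$. Then $Z$ is weakly subcritical, and no probability measure is the limit of $\P_k(Z_n\in\cdot\mid Z_n>0)$ for every $k$.
\end{enumerate}
\end{theorem}

The example in part 2 satisfies the assumptions of \cite{Bansaye}.

\paragraph{Overview of the article.}
Section~\ref{sec:proofs} contains the proofs of the four theorems. Section~\ref{sec:discussion} gives two examples showing the limits of Theorem~\ref{th:main}, and then reviews earlier work.

\paragraph{Notation.}
We write $\F_n=\sigma(f_1,\dots,f_n)$ and $\varphi(u)=1-f(1-u)$. We fix $\theta\in M\cap(0,1)$ with $\P(m\le\theta)>0$, and take it to generate $M$ in the arithmetic case. The constants $C$ may change from line to line.

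\section{Proofs}\label{sec:proofs}

The function $\varphi$ is concave and increasing, it maps $(0,1)$ into itself, and
\[
u\varphi(1)\le\varphi(u)\le mu,\qquad 0<u\varphi'(u)\le\varphi(u)\qquad(0<u<1).
\]
The same holds for $U_n$, with $e^{S_n}$ in place of $m$. The quantity
\[
\kappa_n(u)=\frac{uU_n'(u)}{U_n(u)}=\prod_{i=1}^n\frac{U_{i-1}(u)\,\varphi_i'(U_{i-1}(u))}{\varphi_i(U_{i-1}(u))}\in(0,1]
\]
decreases in $n$ to a limit $\kappa_\infty(u)$.

To a measure $\nu\neq0$ we attach the functions
\[
D(u)=G'(1-u)=\sum_j j\nu(j)(1-u)^{j-1},\qquad K(u)=uD(u).
\]
The function $D$ is positive and non-increasing on $(0,1)$. Since $f_1\circ\dots\circ f_n$ and $f_n\circ\dots\circ f_1$ have the same law,
\begin{equation}\label{eq:D}
\text{the function $D$ attached to $\nu P^n$ is}\quad u\mapsto\E\big[D(U_n(u))\,U_n'(u)\big].
\end{equation}

The proof of Theorem~\ref{th:main} has three stages. We first show that $K$ looks locally like $u^\alpha$ times a periodic function as $u\to0$. We then use one invariant measure to change the law of the environment, and follow $U_n$ towards $0$ under the new law. Finally we show that $U_n$ retains nothing of its past except a phase in $(0,\infty)/\Gamma$.

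\begin{lemma}\label{lem:sub}
Let $\nu\ne0$ satisfy $\nu P\le\lambda\nu$. Then $D$ is finite on $(0,1]$ and $\lambda\ge\gamma$. Suppose moreover that $\beta<1$, that $\psi$ is finite near $\beta$, and that $\psi'(\beta)<0$ and $\psi(\beta)>\lambda$. Then for each $\bar u<1$ there is $C$, independent of $\nu$, such that
\begin{equation}\label{eq:potter}
yK(u)\le K(yu)\le Cy^\beta K(u),\qquad 0<y\le1,\ 0<u\le\bar u.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=f_n\circ\dots\circ f_1$, and let $j\ge1$ be the smallest index with a positive coefficient $g_j$. The coefficient of $z^j$ in $g^i$ is $ig_jg(0)^{i-1}$. As $\nu P^n$ is finite at every point, $D(U_n(1))=\sum_i i\nu(i)g(0)^{i-1}$ is finite a.s. Since $U_n(1)\le e^{S_n}\to0$, $D$ is finite on $(0,1]$.

By \eqref{eq:D} and monotonicity, for $t\ge0$,
\begin{equation}\label{eq:basic}
\lambda^nD(u)\ge D(e^{-t}u)\,\E[U_n'(u);\,S_n\le-t],
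\end{equation}
and $U_n'(u)\uparrow e^{S_n}$ as $u\downarrow0$. Taking $t=0$ gives $\lambda^n\ge\E[e^{S_n};S_n\le0]$. For $A\ge1$, apply Cram\'er's theorem to the law of $\log m$ weighted by $m\mathbf 1_{m\le A}$. It gives $\lambda\ge\inf_{s\le1}\E[m^s;m\le A]$. These functions of $s$ are lower semicontinuous, increase to $\psi$ as $A\to\infty$, and tend to infinity as $s\to-\infty$ uniformly in $A$. Hence $\lambda\ge\inf_{s\le1}\psi(s)=\gamma$.

The lower bound in \eqref{eq:potter} says that $D$ is non-increasing. For the upper bound, put $a=-\psi'(\beta)/\psi(\beta)>0$ and $t=n(a-\delta)$, with $0<\delta<a$. Tilting by $m^\beta$ and using the law of large numbers, we get
\[
\E[e^{S_n};S_n\le-t]\ge(1-o(1))\,\psi(\beta)^ne^{-2(1-\beta)\delta n}e^{-(1-\beta)t}.
\]
Fix $\delta$ small and then $n$ large, so that the left side exceeds $\lambda^ne^{-(1-\beta)t}$. By \eqref{eq:basic}, $K(e^{-t}u)\le e^{-\beta t}K(u)$ for all $u$ below some $u_1>0$ independent of $\nu$. For $u\le\bar u$, \eqref{eq:basic} and $U_n'(u)\ge U_n'(\bar u)$ give $K(e^{-t}u)\le CK(u)$. Iterating these two bounds, and using the monotonicity of $D$ in between, proves \eqref{eq:potter}.
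\end{proof}

From now on $\alpha$ is admissible (possibly $\alpha=1$) and $\lambda=\psi(\alpha)$. We take $\beta_0$ from \eqref{eq:adm} if $\alpha\le0$, and $\beta_0=0$ if $\alpha>0$. In both cases
\[
\beta_0\le0,\qquad\beta_0<\alpha,\qquad\E[\varphi(1)^{\beta_0}]<\infty.
\]
Since $m\ge\varphi(1)$, the function $\psi$ is finite on $[\beta_0,\alpha]$. Fix $\beta\in(\beta_0,\alpha)$; it satisfies the hypotheses of Lemma~\ref{lem:sub}. By convexity $\tE\log m\in(-\infty,0]$, so $\liminf S_n=-\infty$ $\tP$-a.s. The word \emph{invariant}, for a measure on $\N^*$, will mean $\lambda$-invariant and non-zero.

\begin{lemma}\label{lem:exist}
There exists an invariant measure.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:surv}
\P_k(Z_n>0)\le\E\min(1,ke^{S_n})\le k^{\alpha_*}\gamma^n.
\end{equation}
Choose $\lambda_k\in(\gamma,\psi(\beta))$ with $\lambda_k\to\lambda$. The measure $\sum_n\lambda_k^{-n}\delta_kP^n$ is finite. Let $\nu_k$ be its multiple with $D_k(1/2)=1$. Then $\nu_kP\le\lambda_k\nu_k$, with equality at all points other than $k$.

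By \eqref{eq:potter}, $K_k(v)\le Cv^{\beta_0}$ on $(0,1]$, uniformly in $k$. So along a subsequence $\nu_k$ converges pointwise to some $\nu\ne0$, and $D_k\to D$. Moreover
\[
D_k(\varphi(u))\varphi'(u)\le K_k(\varphi(u))/u\le Cu^{\beta_0-1}\varphi(1)^{\beta_0}.
\]
Dominated convergence in \eqref{eq:D} gives $\nu_kP\to\nu P$ pointwise. Hence $\nu P=\lambda\nu$.
\end{proof}

We next introduce the ladder times
\[
\sigma=\inf\{n\ge1:S_n\le0\},\qquad\tau=\tau(u)=\inf\{n\ge1:U_n(u)\le u\}.
\]
The inequality $\tau\le\sigma$ is what allows us to dispense with moment assumptions.

\begin{lemma}\label{lem:ladder}
There is an integrable random variable $B$ such that $\lambda^{-\tau}(U_\tau(u)/u)^{\beta_0}\le B$ for all $u\in(0,1)$. Every invariant measure satisfies
\begin{equation}\label{eq:ladder}
K(u)=\E\big[\lambda^{-\tau}\kappa_\tau(u)K(U_\tau(u))\big],\qquad u\in(0,1).
\end{equation}
\end{lemma}

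\begin{proof}
We first show that $\sum_n\lambda^{-n}\P(\sigma>n)<\infty$. This is obvious for $\lambda>1$. For $\lambda=1$ it holds because $S$ has negative drift. For $\lambda<1$ we have $\alpha>0$, and the sum equals $\sum_n\tE[e^{-\alpha S_n};\sigma>n]$. By the duality lemma \cite[XII.2]{Feller}, this is the integral of $e^{-\alpha x}$ against the renewal measure of the strict ascending ladder heights of $S$ under $\tP$, so it is finite.

Put $B=\sum_{n=1}^\sigma\lambda^{-n}\varphi_n(1)^{\beta_0}$. It is integrable, because $\{\sigma\ge n\}$ is independent of $\varphi_n$. The stated bound follows from $\tau\le\sigma$ and $U_\tau(u)\ge\varphi_\tau(u)\ge u\varphi_\tau(1)$.

By \eqref{eq:D}, $\lambda^{-n}\kappa_n(u)K(U_n(u))$ is a martingale. On $\{\tau>n\}$ it is at most $\lambda^{-n}D(u)$, and $\lambda^{-n}\P(\tau>n)\to0$. Optional stopping gives \eqref{eq:ladder}.
\end{proof}

For $\alpha<1$ and an $M$-invariant measure $\Lambda$, put
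\[
p_\Lambda(r)=\int_0^\infty(rx)^{1-\alpha}e^{-rx}\,\Lambda(dx),\qquad r>0.
\]
This function is finite and analytic, and it determines $\Lambda$. It is invariant under $r\mapsto cr$ if and only if $\Lambda_c=\Lambda$.

\begin{lemma}\label{lem:profile}
Let $\nu$ be invariant. Every sequence $u_i\to0$ has a subsequence along which the functions $r\mapsto K(u_ir)/K(u_i)$ converge, locally uniformly on $(0,\infty)$ and together with their derivatives. The limit is $r^\alpha p(r)$, with $p$ positive and $M$-invariant. If $\alpha=1$ then $p$ is constant. If $\alpha<1$ then $p=p_\Lambda$ for some $M$-invariant $\Lambda$.
\end{lemma}

\begin{proof}
The functions $D(u_ir)/D(u_i)$ are completely monotone on $(0,1/u_i)$. By \eqref{eq:potter} they are locally bounded away from $0$ and $\infty$. This gives the convergence along a subsequence, to a positive completely monotone function which we write as $r^{\alpha-1}p(r)$.

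Apply \eqref{eq:ladder} at $u=u_ir$ and divide by $K(u_i)$. Almost surely, $\tau(u)=\sigma$ for small $u$, and $U_\sigma(u)/u\to e^{S_\sigma}$ and $\kappa_\sigma(u)\to1$ as $u\to0$. By \eqref{eq:potter} the integrand is dominated by a multiple of $B$. Therefore
\[
p(r)=\E\big[\lambda^{-\sigma}e^{\alpha S_\sigma}p(re^{S_\sigma})\big]=\tE\big[p(re^{S_\sigma})\big].
\]
We use the following form of the Choquet--Deny theorem \cite{LauRao}. Let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$, and let $F\ge0$ be continuous with $F(x)=\int F(x+y)\,\mu(dy)$ for all real $x$. Then every point of the support of $\mu$ is a period of $F$.

Thus $p$ is invariant under the closed group $M'$ generated by the support of $e^{S_\sigma}$. On $\{m_1\le1\}$ we have $\sigma=1$, so $m_1\in M'$ a.s.\ there. Given $m_1>1$, with positive probability all of $m_2,\dots,m_\sigma$ are at most $1$. This forces $m_1\in M'$ a.s.\ as well. Hence $M'=M$.

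If $\alpha=1$, then $p$ is monotone and periodic in $\log r$, so it is constant. If $\alpha<1$, then $r^{\alpha-1}p(r)$ vanishes at infinity. By Bernstein's theorem it is the Laplace transform of a measure on $(0,\infty)$, which we write as $x^{1-\alpha}\Lambda(dx)$.
\end{proof}

For an invariant $\nu$ and $u\in(0,1)$, let $\Q^\nu_u$ be the law on environments with density
\[
\lambda^{-n}\frac{D(U_n(u))U_n'(u)}{D(u)}=\lambda^{-n}\kappa_n(u)\frac{K(U_n(u))}{K(u)}
\]
with respect to $\P$ on $\F_n$. Under this law and given $\F_n$, the shifted environment has law $\Q^\nu_{U_n(u)}$. For $\ep<u$, put $T_\ep=\inf\{n:U_n(u)\le\ep\}$.

\begin{lemma}\label{lem:overshoot}
Let $\nu,\nu_0$ be invariant and let $\bar u<1$. For $\ep<u\le\bar u$ we have $T_\ep<\infty$ $\Q^\nu_u$-a.s., and
\begin{equation}\label{eq:overshoot}
\Q^\nu_u\big(U_{T_\ep}(u)<\delta\ep\big)\le C\delta^{\beta-\beta_0},\qquad0<\delta<1,
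\end{equation}
with $C$ independent of $u$ and $\ep$. Furthermore, $K/K_0$ is bounded away from $0$ and $\infty$ on $(0,\bar u]$.
\end{lemma}

\begin{proof}
Let $v\le\bar u$. By \eqref{eq:ladder}, $\tau(v)$ is finite $\Q^\nu_v$-a.s. By \eqref{eq:potter} and Lemma~\ref{lem:ladder},
\[
\Q_v^\nu(U_\tau(v)<\delta v)\le C\delta^{\beta-\beta_0}\,\E B,\qquad
\Q_v^\nu(U_1(v)\le\theta v)\ge\lambda^{-1}\E[\varphi'(\bar u);m\le\theta]=:c>0.
\]
Hence the successive weak record minima of $(U_n(u))_n$ form a Markov chain tending to $0$. It visits each interval $(\ep\theta^{-i},\ep\theta^{-i-1}]$, $i\ge0$, at most $1/c$ times on average. From this interval it jumps below $\delta\ep$ with probability at most $C(\delta\theta^i)^{\beta-\beta_0}$. Summing over $i$ gives \eqref{eq:overshoot}.

Choose $\delta$ so that the right side of \eqref{eq:overshoot} is at most $1/2$. Changing measure at time $T_\ep$ and then using \eqref{eq:potter}, we get
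\[
\frac12\,\frac{K(u)}{K_0(u)}\le\E_{\Q^{\nu_0}_u}\Big[\frac K{K_0}(U_{T_\ep}(u));\,U_{T_\ep}(u)\ge\delta\ep\Big]\le C\,\frac{K(\ep)}{K_0(\ep)}.
\]
The same holds with $\nu$ and $\nu_0$ exchanged, which proves the last claim.
\end{proof}

We now fix an invariant measure $\nu_0$ and write
\[
\Q_u=\Q_u^{\nu_0},\qquad\Q=\Q_{1/2},\qquad V_n=U_n(1/2).
\]
Let $R_n(u)=U_n(u)/U_n(1)\in[u,1]$. Then $1-R_n(1-z)$ is the generating function of a probability measure on $\N^*$. By concavity of $\varphi_{n+1}$, $R_n$ increases with $n$. So $R_n$ converges on $(0,1)$, with its derivatives, to a function $R(u)=1-H(1-u)$, where $H$ is the generating function of a sub-probability measure on $\N^*$. In particular
\[
\kappa_\infty(u)=uR'(u)/R(u).
\]

We write $\slim x_n=x$ if $x_{n_i}\to x$ along every sequence with $U_{n_i}(1)\to0$. Replacing $U_{n_i}(1)$ by $U_{n_i}(u)$ does not change this notion. By Lemma~\ref{lem:overshoot}, such sequences exist $\Q_u$-a.s.

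\begin{lemma}\label{lem:nondeg}
For every $u\in(0,1)$ we have $\E_{\Q_u}[1/\kappa_\infty(u)]<\infty$. Hence $H\not\equiv0$ $\Q_u$-a.s. The laws $\Q_u$ are mutually equivalent.
\end{lemma}

\begin{proof}
We drop the index $0$. Since $\E_{\Q_u}[1/\kappa_n(u)]=\lambda^{-n}\E[K(U_n(u))]/K(u)$, the first claim follows by monotone convergence once we bound $\lambda^{-n}\E K(U_n(u))$.

Let $\alpha>0$. Then $\beta>0$, so $h(u)=\int_0^uD$ is finite by \eqref{eq:potter}. Integrating \eqref{eq:D} gives $\E h(U_n(u))=\lambda^nh(u)$. As $K\le h$, we are done.

Let $\alpha\le0$, and put $g(u)=\int_u^1D$. By \eqref{eq:potter}, $g(u)\le Cu^{\beta}$, so $a=\E g(\varphi(1))$ is finite. Integrating \eqref{eq:D} gives
\[
\E g(\varphi(u))=\lambda g(u)+a.
\]
If $\alpha<0$, then $\lambda>1$ and $\lambda^{-n}\E g(U_n(u))$ is bounded. Also $K\le C(1+g)$, because $g(v)\ge vD(2v)\ge K(v)/C$ for $v\le1/4$. This gives the bound. If $\alpha=0$, then $g(U_n(u))-an$ is a martingale. Optional stopping and Fatou's lemma give
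\[
\P(m\le\theta)(1-\theta)K(u)\le\E[g(U_\tau(u))-g(u)]\le a\,\E\sigma.
\]
So $K$ is bounded, which again suffices.

It follows that $\Q_v$-a.s.\ $H\not\equiv0$, and hence $R'>0$ on $(0,1)$. The density of $\Q_v$ with respect to $\Q_u$ on $\F_n$ is a constant times
\[
\frac{D(U_n(v))\,R_n'(v)}{D(U_n(u))\,R_n'(u)}.
\]
It converges in $(0,\infty]$ $\Q_v$-a.s., since its reciprocal is a positive $\Q_v$-martingale. By \eqref{eq:potter} it stays bounded along any sequence with $U_{n_i}(1)\to0$. So the limit is finite $\Q_v$-a.s. This is the standard criterion for $\Q_v\ll\Q_u$ \cite[VII.6]{Shiryaev}, and the limit is then $d\Q_v/d\Q_u$.
\end{proof}

Until the end of the proof of Theorem~\ref{th:main}, ``a.s.'' refers to the laws $\Q_u$. For small $u$ and invariant $\nu$, set
\[
L(u)=\int_1^{1/\theta}K_0(ur)r^{-\alpha-1}\,dr,\qquad \pi_u(r)=\frac{K(ur)}{r^\alpha L(u)}.
\]
By Lemma~\ref{lem:profile}, $L(cu)/L(u)\to c^\alpha$ as $u\to0$, locally uniformly in $c$. By Lemmas~\ref{lem:profile} and~\ref{lem:overshoot}, the family $(\pi_u)$ is relatively compact as $u\to0$, and its limit points are functions $p$ as in Lemma~\ref{lem:profile}. Moreover,
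\begin{equation}\label{eq:shift}
\pi_{cu}(r)-\pi_u(cr)\to0\quad\text{as $u\to0$, locally uniformly in $(c,r)$.}
\end{equation}

Let $\Gamma\supset M$ be a closed subgroup of $(0,\infty)$. A \emph{phase modulo $\Gamma$} is a measurable map $b:(0,1)\to(0,\infty)/\Gamma$ such that
\begin{itemize}
\item $b(cu)/b(u)\to c\Gamma$ as $u\to0$, locally uniformly in $c$;
\item $\slim b(V_n)$ exists a.s.
\end{itemize}

\begin{lemma}\label{lem:phase}
There are a closed group $\Gamma\supset M$ and a phase $b$ modulo $\Gamma$ with the following property. For every invariant $\nu$ there is a deterministic, positive, $\Gamma$-invariant function $p$ as in Lemma~\ref{lem:profile} such that
\begin{equation}\label{eq:phase}
\pi_u(r)-p(b(u)r)\to0\quad\text{as }u\to0,
\end{equation}
locally uniformly in $r$ and together with the derivatives. If a phase modulo $M$ exists, one may use it and take $\Gamma=M$.
\end{lemma}

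\begin{proof}
\emph{Step 1: $\slim\pi_{V_n}$ exists a.s.} For $u\in(0,1)$, the ratio
\[
\frac{D(U_n(u))\,U_n'(u)}{D_0(V_n)\,U_n'(1/2)}
\]
is a positive $\Q$-martingale, and $U_n'(u)/U_n'(1/2)\to R'(u)/R'(1/2)\in(0,\infty)$. So a.s., $D(U_n(u))/D_0(V_n)$ converges for all rational $u$. Consider the limit points of the functions $r\mapsto K(V_nr)/K_0(V_n)$ along sequences with $V_{n_i}\to0$. They all agree at the points $R(u)/R(1/2)$, $u$ rational. They are analytic and $R$ is strictly increasing, so they coincide. Applying this to both $\nu$ and $\nu_0$ gives the claim.

\emph{Step 2: a zero--one principle.} Call a function $w$ with values in a metric space \emph{slow} if $\operatorname{dist}(w(cu),w(u))\to0$ as $u\to0$, locally uniformly in $c$. If $w$ is slow and $\slim w(V_n)$ exists a.s., then $w(u)$ converges as $u\to0$. Indeed, by \eqref{eq:overshoot}, $\operatorname{dist}(w(V_{T_\ep}),w(\ep))\to0$ in $\Q$-probability. So the deterministic quantity $w(\ep)$ converges in probability.

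\emph{Step 3: choice of $\Gamma$.} We construct a phase modulo some $\Gamma$ such that, for every $\nu$, all limit points of $(\pi_u)$ are $\Gamma$-invariant. Any phase modulo $M$ has this property. If $M=(0,\infty)$ or $\alpha=1$, we may take $\Gamma=(0,\infty)$ and the trivial phase.

Otherwise put $\chi(r)=\exp(2\pi i\log r/\log\theta)$. Let $J$ be the set of $j\in\Z$ for which there is a measurable function $b_j$ of modulus one such that $b_j(cu)/b_j(u)\to\chi(c)^j$ locally uniformly in $c$ and $\slim b_j(V_n)$ exists a.s. Taking products and conjugates shows that $J$ is a group, say $J=\ell\Z$. Put $\Gamma=\{c:\chi(c)^\ell=1\}$. If $\ell\neq0$, then $\chi^\ell$ identifies $(0,\infty)/\Gamma$ with the unit circle, and $b_\ell$ defines a phase modulo $\Gamma$. If $\ell=0$, take the trivial phase.

Consider the Fourier coefficients
\[
a_j(u)=\int_1^{1/\theta}\pi_u(r)\chi(r)^{-j}\,\frac{dr}r.
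\]
By \eqref{eq:shift} and the $M$-invariance of the limit points, $a_j(cu)-\chi(c)^ja_j(u)\to0$ locally uniformly in $c$. So $|a_j|$ is slow, and it converges by Steps 1 and 2. If its limit is positive, then $b_j=a_j/|a_j|$ shows that $j\in J$. Hence $a_j(u)\to0$ for $j\notin J$, and all limit points of $(\pi_u)$ are $\Gamma$-invariant.

\emph{Step 4.} Represent $b(u)$ by a number in $[1,1/\theta]$ and put $w(u)=\pi_u(\,\cdot\,/b(u))$. By \eqref{eq:shift} and Step 3, $w$ is slow for the topology of locally uniform convergence. By Steps 1 and 3, $\slim w(V_n)$ exists a.s. By Step 2, $w(u)$ converges to a function $p$. This is \eqref{eq:phase}; the derivatives converge by Lemma~\ref{lem:profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part 1 is contained in Lemma~\ref{lem:sub}. For parts 2 and 3, take $\Gamma$ and $b$ from Lemma~\ref{lem:phase}, and let $p_0$ be the function attached to $\nu_0$. Since $U_n(u)/V_n\to R(u)/R(1/2)$, we have a.s.
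\[
\xi(u):=\slim b(U_n(u))=\zeta R(u)\pmod\Gamma,
\]
where $\zeta>0$ is a measurable representative of $\xi(1/2)/R(1/2)$.

Let $\nu$ be invariant, with function $p$. Since $\Q_u^\nu(T_\ep<\infty)=1$, we have $(K/K_0)(u)=\E_{\Q_u}[(K/K_0)(U_{T_\ep}(u))]$. Let $\ep\to0$. By \eqref{eq:phase} and bounded convergence,
\begin{equation}\label{eq:poisson}
D(u)=D_0(u)\,\E_{\Q_u}\Big[\frac p{p_0}(\xi(u))\Big].
\end{equation}
Applying \eqref{eq:phase} to $\nu_0$ also identifies the density in Lemma~\ref{lem:nondeg}:
\[
\frac{d\Q_u}{d\Q}=\frac{W\,R(u)^{\alpha-1}R'(u)\,p_0(\zeta R(u))}{D_0(u)},\qquad
W=\frac{K_0(1/2)}{\kappa_\infty(1/2)\,R(1/2)^\alpha\,p_0(\zeta R(1/2))}.
\]
By Lemma~\ref{lem:nondeg}, $\E_\Q W<\infty$. Thus \eqref{eq:poisson} is equivalent to
\begin{equation}\label{eq:rep}
D(u)=\E_\Q\big[W\,R(u)^{\alpha-1}R'(u)\,p(\zeta R(u))\big].
\end{equation}

If $\alpha=1$, then $p$ and $p_0$ are constant, so $\nu$ is a multiple of $\nu_0$. Its mass $\int_0^1D$ is finite by \eqref{eq:potter}. This proves part 2.

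Let $\alpha<1$. Then $p=p_\Lambda$ with $\Lambda$ $\Gamma$-invariant, and \eqref{eq:rep} reads
\[
D(u)=\E_\Q\Big[W\int_0^\infty xR'(u)e^{-xR(u)}\,x^{-\alpha}\Lambda_\zeta(dx)\Big].
\]
Integrate over $u\in(1-z,1)$. This gives \eqref{eq:main}, with $\E^*=\E_\Q[W\,\cdot\,]/\E_\Q W$ and the constant $\E_\Q W$ absorbed into $\Lambda$.

Conversely, let $\Lambda$ be $\Gamma$-invariant, put $p=p_\Lambda$, and define $D$ by \eqref{eq:poisson}. It is finite, because $p/p_0$ is bounded. By the last display, $D(1-z)$ is a power series with non-negative coefficients, so it comes from a measure $\nu$ on $\N^*$. The variable $\xi(u)$ is unchanged if we shift the environment by one step and replace $u$ by $\varphi_1(u)$. The Markov property therefore gives
\[
(D/D_0)(u)=\E_{\Q_u}\big[(D/D_0)(U_1(u))\big].
\]
By \eqref{eq:D}, this says that $\nu P=\lambda\nu$.

Finally, by the same Markov property and L\'evy's martingale convergence theorem, $(D/D_0)(U_n(u))$ converges a.s.\ to $(p/p_0)(\zeta R(u))$. If $\Lambda$ and $\Lambda'$ give the same $\nu$, then a.s.\ $p_\Lambda$ and $p_{\Lambda'}$ agree at $\zeta R(u)$ for all rational $u$. By analyticity they are equal, so $\Lambda=\Lambda'$.
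\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qsd}]
Since $\P(f(0)>0)>0$, every row of $P$ has sum less than one. So the eigenvalue of a QSD is less than $1$, and it is at least $\gamma$ by Theorem~\ref{th:main}.

Conversely, each $\lambda\in[\gamma,1)$ equals $\psi(\alpha)$ for some $\alpha\in(0,\alpha_*]$, which is admissible. Here $\beta>0$, so all $\lambda$-invariant measures are finite by \eqref{eq:potter}. The remaining claims follow from Theorem~\ref{th:main}, because $\Gamma$-invariant measures correspond linearly and bijectively to finite measures on $(0,\infty)/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
\emph{Part 1.} Put $D_0(u)=\tE[\Phi'(u)\Phi(u)^{\alpha-1}]$. This is finite, since $u\Phi'(u)\le\Phi(u)$ and $u\Phi(1)\le\Phi(u)\le\Phi(1)$. It is a power series in $1-u$ with non-negative coefficients, since $\Phi=\Phi(1)R$. We have
\begin{equation}\label{eq:product}
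\frac{\Phi(u)}u=\prod_{n\ge1}\frac{\varphi_n(U_{n-1}(u))}{m_nU_{n-1}(u)}.
\end{equation}
Each factor increases to $1$ as $u\downarrow0$, and the product is positive at $u=1$. So $\Phi(u)/u\to1$, and $\Phi'(u)\to1$ by concavity. Dominated convergence gives $D_0(u)\sim u^{\alpha-1}$.

Next, $\Phi(u)=e^{-S_n}\Phi^{(n)}(U_n(u))$, where $\Phi^{(n)}$ is computed from the environment shifted by $n$ steps. Hence
\[
\tE[\Phi'(u)\Phi(u)^{\alpha-1}\mid\F_n]=e^{-\alpha S_n}D_0(U_n(u))U_n'(u).
\]
Thus $D_0$ belongs to an invariant measure, which we take as $\nu_0$, and
\[
\frac{d\Q_u}{d\tP}=\frac{\Phi'(u)\Phi(u)^{\alpha-1}}{D_0(u)}.
\]
As $e^{S_n}\in M$, the map $b(u)=uM$ is a phase modulo $M$, with $\xi(u)=\Phi(u)M$. The function $p_0$ is constant. So, up to a constant factor, \eqref{eq:poisson} becomes $D(u)=\tE[\Phi'(u)\Phi(u)^{\alpha-1}p(\Phi(u))]$, which integrates to \eqref{eq:explicit}.

It remains to check the sufficient condition. If $\alpha\ge0$, then $\Phi(1)^\alpha\le1$. Under $\tP$ the walk $S$ has negative drift, so for some $c>0$ we have $U_{n-1}(1)\le e^{-cn}$ eventually. Writing $f[j]$ for the coefficients of $f$, we have
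\[
1-\frac{\varphi(v)}{mv}\le\sum_j\frac{jf[j]}m\min(1,jv),\qquad\sum_{n\ge1}\min(1,je^{-cn})\le C(1+\log j).
\]
The moment assumption says that $\tE\sum_jjf[j]m^{-1}\log j<\infty$. So the product \eqref{eq:product} is positive at $u=1$, $\tP$-a.s.

\emph{Part 2.} Let $N$ be the bound and put $s=\sum_{j\ge2}f[j]$. Then $mv-\varphi(v)\le N^2v^2s$ and $\varphi(v)-v\varphi'(v)\ge v^2s$. Hence
\[
\frac{mv}{\varphi(v)}-1\le N^2\Big(1-\frac{v\varphi'(v)}{\varphi(v)}\Big).
\]
Since $\kappa_\infty(1/2)>0$ $\Q$-a.s., the product \eqref{eq:product} is positive $\Q$-a.s.\ at $u=1/2$. So $b(u)=uM$ is again a phase.

\emph{Part 3.} Now $H$ is by construction the generating function of the Yaglom limit, and $R(\varphi(u))=mR(u)$. The function $R(u)/u$ is monotone, and its values at $\varphi(u)\sim mu$ and at $u$ are asymptotically equal. So it is slowly varying at $0$. Therefore $b(u)=R(u)M$ is a phase. It satisfies $b(U_n(u))=R(u)M$ for all $n$, so we can take $\zeta=1$. (For $\alpha=1$, \eqref{eq:rep} shows that $G$ is a multiple of $H$.)
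\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:yaglom}]
\emph{Part 1.} Let $\mu_n=\P_k(Z_n\in\cdot\mid Z_n>0)$ converge to a probability measure $\nu$; the convergence then holds in total variation. We have $\mu_nP=\lambda_n\mu_{n+1}$, where $\lambda_n=\P_k(Z_{n+1}>0)/\P_k(Z_n>0)$. Hence $\lambda_n$ converges to some $\lambda>0$, and $\nu P=\lambda\nu$. By \eqref{eq:surv}, $\lambda\le\gamma$. Theorem~\ref{th:qsd} gives the claim.

\emph{Part 2.} Here $\gamma=24/25$ and $\alpha=\alpha_*=\log_2(3/2)\in(0,1)$. Put
\[
A_n(k,u)=\E_k[1-(1-u)^{Z_n}]=\E[1-(1-U_n(u))^k].
\]
If there were a common limit, then $A_n(k,u)/A_n(k,1)$ would have a positive limit independent of $k$. Hence, for all $k,k',u,u'$,
\begin{equation}\label{eq:rank}
\frac{A_n(k,u)A_n(k',u')}{A_n(k,u')A_n(k',u)}\to1\qquad(n\to\infty).
\end{equation}
We disprove this by estimating $A_n(k,u)$ for $k=\lfloor x2^a\rfloor$ and $u=y2^{-a}$, where $x>0$ and $y\in(0,1]$ are fixed and $a$ is a large integer.

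Under $\tP$, $Y_t=a-S_t/\log2$ is a walk with steps $-1,0,1$ of probabilities $1/4,1/2,1/4$. With $g(v)=1-(1-v)^k$,
\[
\gamma^{-n}A_n(k,u)=\tE\big[2^{\alpha(Y_n-a)}g(U_n(u))\big].
\]
The transition probabilities of this walk killed at $-1$ are
\[
q_n(a,b)=\frac2\pi\int_0^\pi\cos^{2n}(t/2)\sin((a+1)t)\sin((b+1)t)\,dt.
\]
Therefore $n^{3/2}q_n(a,b)$ is at most $C(a+1)(b+1)$ and converges to $c_0(a+1)(b+1)$, with $c_0>0$. Also $\sum_nq_n(a,b)=4(\min(a,b)+1)$. Splitting the sum at $t=n/2$, we get
\begin{equation}\label{eq:conv}
\sum_{t=0}^nq_t(a,c)\,q_{n-t}(c,b)\le C(c+1)^2(a+b+2)\,n^{-3/2}.
\end{equation}
Put $w(j)=2^{\alpha j}\min(1,2^{-j})$, which decays exponentially as $j\to\pm\infty$. Then $2^{\alpha(b-a)}g(2^{-b})\le Cw(b-a)$.

Consider first the paths with $\min_{t\le n}Y_t=-i<0$ and $Y_n=b-i$. Since $U_t(u)\le1$ at the time of the minimum, $U_n(u)\le2^{-b}$. By \eqref{eq:conv} with $c=0$, these paths contribute at most
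\[
Cn^{-3/2}\sum_{i\ge1}\sum_{b\ge0}2^{-\alpha i}w(b-a)(a+i+b+2)\le Ca\,n^{-3/2}.
\]

Consider next the paths that stay non-negative and end at $Y_n=b$. Since $mv(1-v)\le\varphi(v)\le mv$,
\[
y2^{-b}\Big(1-\sum_{t<n}2^{-Y_t}\Big)\le U_n(u)\le y2^{-b}.
\]
By the concavity of $g$ and \eqref{eq:conv}, replacing $U_n(u)$ by $y2^{-b}$ causes an error of at most
\[
Cn^{-3/2}\sum_{b,c\ge0}w(b-a)\,2^{-c}(c+1)^2(a+b+2)\le Ca\,n^{-3/2}.
\]

Consequently, the upper and lower limits of $n^{3/2}\gamma^{-n}A_n(k,u)$ as $n\to\infty$ are both
\[
c_0(a+1)\sum_{b\ge0}(b+1)2^{\alpha(b-a)}g(y2^{-b})+O(a)=c_0a^2\big(\Psi(xy)+o(1)\big)\qquad(a\to\infty),
\]
where $\Psi(x)=\sum_{j\in\Z}2^{\alpha j}(1-e^{-x2^{-j}})$. Now \eqref{eq:rank} gives $\Psi(xy)\Psi(1)=\Psi(x)\Psi(y)$. As $\Psi(2x)=2^\alpha\Psi(x)$, it follows that $\Psi(x)=\Psi(1)x^\alpha$. This is impossible: the Bernstein function $\Psi$ has a purely atomic L\'evy measure, while that of $x^\alpha$ has a density.
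\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The group $\Gamma$ and the minimal Martin entrance boundary}\label{sec:group}

By Theorem~\ref{th:main}, the extremal rays of the cone of $\lambda$-invariant measures are indexed by $(0,\infty)/\Gamma$, which is a point or a circle. When it is a point and $\lambda>\gamma$, the proof of Lemma~\ref{lem:exist} gives a direct construction of $\nu$. It is the limit as $k\to\infty$ of the Green measures $\sum_n\lambda^{-n}\delta_kP^n$, normalized by $G'(1/2)=1$.

In a constant environment one always gets a circle for $\lambda>m$ \cite{Maillard}. Randomness can destroy this circle even when $m$ is constant.

\begin{proposition}
Let $f$ equal $(1+z)/2$ or $\hat f$, with probability $1/2$ each. Suppose that $\hat f$ has mean $1/2$ and coefficients proportional to $j^{-2}(\log j)^{-3/2}$ for $j\ge2$. Then $M=2^\Z$, but for each $\lambda>1/2$ the $\lambda$-invariant measure is unique up to a factor.
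\end{proposition}

\begin{proof}
Suppose that $\nu$ and $\nu_0$ are not proportional. By \eqref{eq:poisson}, the analytic function $\rho=p/p_0$ is not constant. Since $\xi(u)=\zeta R(u)$ with $R$ strictly increasing, Fubini's theorem gives a $u$ such that $\rho'(\xi(u))\ne0$ with positive $\Q_u$-probability.

Write $U_n=U_n(u)$ and $F=K/K_0$. We have $U_n\le2^{-n}u$, and $F(U_n)$ is a bounded $\Q_u$-martingale. Given $\F_n$, each of the two offspring laws has $\Q_u$-probability bounded away from $0$. The conditional variances of the increments are summable, so
\[
\sum_n\big(F(U_n/2)-F(\hat\varphi(U_n))\big)^2<\infty\quad\text{a.s.}
\]
By \eqref{eq:phase}, the $n$-th difference is $\big(\xi(u)\rho'(\xi(u))+o(1)\big)\eta(U_n)$, where
\[
\eta(v)=\log\frac v{2\hat\varphi(v)}\ge1-\frac{2\hat\varphi(v)}v\ge\sum_{j\ge2/v}j\hat f[j]\ge\frac1{C\sqrt{\log(2/v)}}.
\]
But $\log(2/U_n)\le C(n+1)$, so $\sum_n\eta(U_n)^2=\infty$. This is a contradiction.
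\end{proof}

\subsection{The moment condition for $\lambda\ge1$}\label{sec:moment}

One might hope that Theorem~\ref{th:main} holds for every $\alpha\le\alpha_*$ with $\psi(\alpha)<\infty$. The following family shows that it does not. It also shows that, for $\alpha<0$, no moment of order $\beta_0>\alpha$ can replace \eqref{eq:adm}.

\begin{proposition}
Let $N\ge1$ be a random integer, $\ep=1/(N+1)$, and $f(z)=1-\ep+\ep(z+z^N)/2$. Then $m=1/2$ and $1-f(0)=\ep$. If $\alpha<0$ and a non-zero $2^{-\alpha}$-invariant measure exists, then $\E[\ep^s]<\infty$ for every $s>\alpha$.
\end{proposition}

\begin{proof}
Put $\lambda=2^{-\alpha}$. Lemma~\ref{lem:sub} applies with any $\beta<\alpha$. We have $\varphi(1/2)\le\ep$ and $\varphi'(1/2)\ge\ep/2$, so \eqref{eq:D} at $u=1/2$ gives $\E K(\ep)<\infty$.

Let $u\le1/2$. If $Nu\le1$, then $\varphi(u)\ge u/C$, so $D(\varphi(u))\varphi'(u)\le CD(u)$ by \eqref{eq:potter}. If $Nu>1$, then $\varphi(u)\ge\ep/C$ and $\varphi'(u)\le\ep+e^{-(N-1)u}$. In that case \eqref{eq:potter} gives
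\[
D(\varphi(u))\varphi'(u)\le CK(\ep)+C(u/\ep)^{1-\beta}e^{-(N-1)u}D(u)\le C(1+K(\ep))D(u).
\]
So we may use dominated convergence in $\lambda=\E[D(\varphi(u))\varphi'(u)/D(u)]$ as $u\to0$. The functions $r\mapsto D(ur)/D(u)$ are convex and locally bounded, hence locally equicontinuous. We obtain $K(u/2)/K(u)\to\lambda$, so that $K(u)=u^{\alpha+o(1)}$. Together with $\E K(\ep)<\infty$, this proves the claim.
\end{proof}

Some questions remain. We do not classify the $\lambda$-invariant measures with $\lambda\ge1$ when \eqref{eq:adm} fails. In particular, we do not know whether a logarithmic moment of $1-f(0)$ is enough for $\lambda=1$. In the arithmetic case we have no general formula for $\Gamma$ in terms of the law of $f$. Finally, we do not address the existence of Yaglom limits.

\subsection{History of the problem}

For a constant environment, the case $\lambda=1$ of \eqref{eq:maillard} is due to Kesten and Spitzer \cite{Spitzer} and, in general, to Hoppe \cite{Hoppe}. Seneta and Vere-Jones \cite{SVJ} found the QSD with generating functions $1-(1-H)^\alpha$. Maillard \cite{Maillard} obtained the classification for all $\lambda$. His description of the QSD was later carried over to superprocesses by Liu, Ren, Song and Sun \cite{LRSS}, and to branching Markov chains by Hong and Yao \cite{HongYao}. In those models different families evolve independently, which is no longer true after averaging over a random environment.

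In random environment, Yaglom limits in the three subcritical regimes were obtained by Geiger, Kersting and Vatutin \cite{GKV}; see also \cite{ABKV}. Bansaye \cite{Bansaye} studied their dependence on the initial state. In the strongly subcritical case, under an $L\log L$ condition, he also proved uniqueness of the QSD with eigenvalue $\gamma$ among laws of finite mean.

The results closest to ours concern stable continuous-state branching processes in a Brownian environment. For that model, Li, Zheng and Zhou \cite{LZZ} proved that the Yaglom limit does not depend on the starting point. Li \cite{Li} then found all QSD, one for each eigenvalue, together with their domains of attraction. His classification rests on a second-order differential equation that is specific to the model. We know of no earlier classification for discrete processes in a general i.i.d.\ environment.

Several of our tools are borrowed. The rescaling of $\nu$ at infinity and the bound \eqref{eq:potter} adapt ideas of \cite{Maillard}. Lemma~\ref{lem:exist} is the classical construction of invariant measures from Green functions. The reversed compositions $U_n$ and the limit $\Phi$ go back to Athreya and Karlin \cite{AK} and are central in \cite{GKV}. Reducing a functional equation to a Choquet--Deny equation by rescaling, with ladder times to select the exponent, is familiar from work on the smoothing transform \cite{DL,ABM}.

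\end{document}
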